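\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Nmono}{N_{\mathrm{mono}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ramsey multiplicity of odd cycles at all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ramsey multiplicity $M(H,n)$ is the smallest number of monochromatic copies of a graph $H$ in a red/blue edge-coloring of $K_n$. For odd $k\ge5$, the cycle $C_k$ has Ramsey number $2k-1$. Huang, Lu, Yang and Chen (2026) determined $M(C_k,2k-1+\ell)$ when $\ell$ is fixed and $k$ is large in terms of $\ell$. We prove that there is an absolute constant $n_0$ such that
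\[
M(C_k,n)=\left(\binom{\lceil n/2\rceil}{k}+\binom{\lfloor n/2\rfloor}{k}\right)\frac{(k-1)!}{2}
\]
for every $n\ge n_0$ and every odd $k\ge5$, and we find all extremal colorings when $n\ge2k-1$. This determines the entire function $M(C_k,\cdot)$ for every sufficiently large odd $k$, and leaves only finitely many pairs $(k,n)$ undecided.
\end{abstract}

\section{Introduction}

For a graph $H$ and a red/blue edge-coloring $\chi$ of $K_n$, write $\Nmono(H,\chi)$ for the number of monochromatic copies of $H$. The \emph{Ramsey multiplicity} $M(H,n)$ is the minimum of this number over all $\chi$. The first $n$ for which it is positive is the Ramsey number $r(H)$. Rosta~\cite{Rosta} and Faudree and Schelp~\cite{FS} proved that $r(C_k)=2k-1$ for odd $k\ge5$.

For the triangle, Goodman~\cite{Goodman} solved the multiplicity problem exactly. Longer odd cycles have been studied at the two ends of the range of $n$. When $k$ is fixed and $n$ grows, a random coloring is optimal to first order.

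\begin{theorem}[Sidorenko \cite{Sidorenko}]
For every fixed odd $k\ge3$, $M(C_k,n)=(2^{1-k}+o(1))\,n^k/(2k)$.
\end{theorem}

At the other end lies the threshold multiplicity $M(C_k,2k-1)$, which Harary and Prins~\cite{HP} asked to determine. After work of Rosta and Sur\'anyi~\cite{RS} and of K\'arolyi and Rosta~\cite{KR}, Conlon, Fox, Sudakov and Wei~\cite{CFSW} proved a lower bound of the form $(ck)^k$. They conjectured that the value is $(k-1)!/2$ for large odd $k$.

The upper bound comes from the \emph{split coloring} $\chi_0(a,b)$, which consists of two disjoint red cliques of orders $a$ and $b$ with all other edges blue. Let $\chi_1(a,b)$ be the same coloring with one cross-edge made red. In both colorings the blue graph is bipartite and every red cycle stays in one clique. Call two colorings \emph{equivalent} if they agree up to a permutation of the vertices and of the colors. The conjecture was recently proved in the following stronger form.

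\begin{theorem}[Huang, Lu, Yang and Chen \cite{HLYC}]\label{thm:old}
For each $\ell\ge0$ there is $k_0(\ell)$ such that, if $k\ge k_0(\ell)$ is odd and $n=2k-1+\ell$, then the colorings of $K_n$ minimizing $\Nmono(C_k,\chi)$ are exactly those equivalent to $\chi_0(\lceil n/2\rceil,\lfloor n/2\rfloor)$ or $\chi_1(\lceil n/2\rceil,\lfloor n/2\rfloor)$.
\end{theorem}

We show that $\ell$ need not be bounded and that $k$ need not be large.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $k\ge5$ be odd and let $n\ge\max\{n_0,2k-1\}$. Then every red/blue edge-coloring $\chi$ of $K_n$ satisfies
\[
\Nmono(C_k,\chi)\ge\left(\binom{\lceil n/2\rceil}{k}+\binom{\lfloor n/2\rfloor}{k}\right)\frac{(k-1)!}{2},
\]
with equality if and only if $\chi$ is equivalent to $\chi_0(\lceil n/2\rceil,\lfloor n/2\rfloor)$ or $\chi_1(\lceil n/2\rceil,\lfloor n/2\rfloor)$.
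\end{theorem}

For $n\le2k-2$ the right side and $M(C_k,n)$ both vanish. So for odd $k>n_0/2$ the theorem gives $M(C_k,n)$ for every $n$. For each odd $k\ge5$ it also turns Sidorenko's asymptotic formula into an exact one. The condition $k\ge5$ is necessary, since by Goodman's theorem the formula fails for $k=3$ and every odd $n\ge5$. We do not compute $n_0$, and we have not been able to decide whether the theorem holds for the finitely many pairs with $2k-1\le n<n_0$.

We finish the introduction with an outline of the proof. As in \cite{CFSW,HLYC}, we separate colorings that are close to a split coloring from those that are not. The new difficulty is that the margin between them is small. For $k=o(n)$, a random coloring has only $\exp((1/2+o(1))k^2/n)$ times as many monochromatic cycles as the split coloring. This factor comes entirely from the requirement that a cycle repeat no vertex, and it is smaller than the error $e^{o(k)}$ of the regularity method.

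For $k\le n^{0.55}$, we count closed walks and their repeated vertices through the spectrum of the signed adjacency matrix. A resampling argument converts these counts into a bound for cycles. The positivity of complete homogeneous symmetric polynomials of even degree, due to Hunter~\cite{Hunter}, enters here. These polynomials were applied to monochromatic closed walks by Kim and Lee~\cite{KL}. For $k>n^{0.55}$, the regularity method and two results of \cite{HLYC} show that almost all degrees are close to $n/2$. We then assemble cycles from many short paths. Once the coloring is known to be very close to split, a direct count shows that every blue edge inside a part creates more cycles than it destroys.

\section{Cycle-counting estimates}

We work throughout with a sequence of colorings $\chi$ of $K_n$, where $n\to\infty$ and $k=k(n)$ is odd with $5\le k\le(n+1)/2$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. In particular, $k$ is constant or tends to infinity, and the cycles are either always \emph{short} ($k\le n^{0.55}$) or always \emph{long} ($k>n^{0.55}$). Write $(x)_j=x(x-1)\cdots(x-j+1)$, $x_+=\max\{x,0\}$, and
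\[
k=2m+1,\quad \nu=\frac n2,\quad \tau=\frac{k^2}{n},\quad
N=2k\,\Nmono(C_k,\chi),\quad T=(\lceil\nu\rceil)_k+(\lfloor\nu\rfloor)_k .
\]
Thus $N$ counts labeled monochromatic cycles, and we want $N\ge T$. For $k=o(n)$,
\begin{equation}\label{eq:T}
T=2\nu^k\exp\bigl(-2km/n+O(k^3/n^2)\bigr),\qquad 2km/n=\tau-k/n .
\end{equation}

\begin{lemma}\label{lem:balance}
If $a+b=n$, then $(a)_k+(b)_k\ge T$, with equality only if $|a-b|\le1$.
\end{lemma}
\begin{proof}
If $a\ge b+2$, then $a>k$. Replacing $(a,b)$ by $(a-1,b+1)$ decreases the sum by $k((a-1)_{k-1}-(b)_{k-1})>0$.
\end{proof}

\subsection{Closed walks}
Give every vertex a red loop, and let $G_+$ and $G_-$ be the red and blue adjacency matrices. Put $P=(G_++G_-)/n$ and $U=(G_+-G_-)/n$, so that $G_\pm=\nu(P\pm U)$. Unless stated otherwise, we use the inner product $\langle f,g\rangle=\frac1n\sum_vf(v)g(v)$. Then $P$ is the projection onto the constants, $\tr U^2=1$, and $\|U\|\le1$. Define
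\[
g_j=U^j\one,\qquad \mu_j=\langle\one,g_j\rangle,\qquad
Q=k\sum_{j=1}^m\mu_{2j}+k(m-1)\mu_1^2 .
\]
The two colored degrees of $v$ are $\nu(1\pm g_1(v))$, so $Q$ measures irregularity. Since $|\mu_{2j+1}|\le\mu_{2j}$ and $m\ge2$,
\begin{equation}\label{eq:ab}
\alpha:=k|\mu_1|\le\sqrt{5Q},\qquad \beta:=k\sum_{j=2}^k|\mu_j|\le2Q .
\end{equation}
Let $W=\tr G_+^k+\tr G_-^k$ be the number of monochromatic closed $k$-walks. Let $\lambda\ge\nu$ be the larger of the spectral radii of $G_+$ and $G_-$.

\begin{lemma}\label{lem:W}
We have $W\ge2\nu^k$ and $W\ge\lambda^k/3$. If $Q\to0$, then $W\ge2\nu^k(1+(1-o(1))Q)$. Conversely, if $W\le(2+o(1))\nu^k$, then $Q\to0$.
\end{lemma}
\begin{proof}
Expand $\tr(P\pm U)^k$ into words, and cut each word at its $r$ letters $P$. Words with an odd number of letters $U$ cancel, so
\begin{equation}\label{eq:words}
\frac W{2\nu^k}=\sum_{r\ \mathrm{odd}}\frac kr\sum_{j_1+\dots+j_r=k-r}\mu_{j_1}\cdots\mu_{j_r}.
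\end{equation}
By the spectral theorem, $\mu_j=\EE\,\Theta^j$ for a random variable $\Theta$. Take copies $\Theta_i$ of $\Theta$ and exponential variables $Y_i$ of mean one, all independent. The inner sum equals $\EE(\sum_{i\le r}\Theta_iY_i)^{k-r}/(k-r)!$, which is nonnegative as $k-r$ is even. The term $r=k$ gives $W\ge2\nu^k$.

A given ordered list of $i\ge1$ nonzero indices has coefficient $\frac kr\binom ri\le k^i/i!$ in \eqref{eq:words}. The empty list, the lists of length one and the list $(1,1)$ contribute exactly $1+Q$. If $Q\le1$, the other lists contribute at most $e^{\alpha+\beta}-1-\alpha-\beta-\alpha^2/2=O(Q^{3/2})$ in absolute value. Replacing each $\mu_j$ by $z^j\mu_j$, where $0\le z\le1$, does not increase \eqref{eq:words}, and it changes $Q$ continuously. Hence $W/(2\nu^k)\ge1+q-O(q^{3/2})$ for every $0\le q\le\min\{Q,1\}$. This proves the last two assertions.

A symmetric $0/1$ matrix of order $n$ has no eigenvalue below $-\nu$, as one sees by splitting a vector into its positive and negative parts. The squares of the eigenvalues of $G_+$ and $G_-$ sum to $4\nu^2$. Thus $W\ge\lambda^k-4\nu^k\ge\lambda^k-2W$.
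\end{proof}

For $j\ge2$, Cauchy--Schwarz bounds every entry of $G_\pm^j$ by $n\lambda^{j-2}$. So for all $j\ge1$ the entries are at most $4\lambda^j/n$. Together with $W\ge\lambda^k/3$, this shows that a uniformly random monochromatic closed walk $X=(X_1,\dots,X_k)$ satisfies
\begin{equation}\label{eq:spread}
\Pr(X_{i_1}=v_1,\dots,X_{i_j}=v_j)=O(n^{-j})
\end{equation}
for any $j\le4$ distinct positions and any vertices.

A \emph{coincidence} of $X$ is a pair $i<j$ with $X_i=X_j$. Let $K$ be the total number of coincidences in all monochromatic closed $k$-walks. Then $N\ge W-K$, and $K=O(\tau W)$ by \eqref{eq:spread}. From now on, $\sum_s$ runs over $s=2,4,\dots,2m$. Each pair of positions cuts $C_k$ into one even and one odd arc, so
\begin{equation}\label{eq:Kdef}
K=k\sum_s\sum_\pm\sum_v(G_\pm^s)_{vv}(G_\pm^{k-s})_{vv}.
\end{equation}

\begin{lemma}\label{lem:repair}
For short cycles, $N\ge(1-o(1))We^{-K/W}$.
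\end{lemma}
\begin{proof}
Positions are read cyclically. Let $\Gamma_j(X)$ be the common neighborhood of $X_{j-1}$ and $X_{j+1}$ in the color of $X$. Given the color and the other coordinates, $X_j$ is uniform on $\Gamma_j$. For distinct nonadjacent positions $i,j$, let $q_{ij}(X)$ be $1/|\Gamma_j|$ if $X_i\in\Gamma_j$, and $0$ otherwise. Then $\EE q_{ij}=\Pr(X_i=X_j)$. Summing \eqref{eq:spread} over the values of $X_{j-1}$, $X_{j+1}$ and $X_i=X_j$ gives
\begin{equation}\label{eq:q2}
\EE q_{ij}^2=\EE\bigl[1_{X_i=X_j}/|\Gamma_j|\bigr]=O(n^{-2}).
\end{equation}
Put $\Lambda=\sum_{i<j}q_{ij}$, summed over nonadjacent pairs. Then $\EE\Lambda(X)\le K/W$.

Let $S$ be the set of $j$ such that $X_j=X_i$ for some $i<j$. Call $X$ \emph{tame} if it uses no loop and $S$ contains no two adjacent positions. By \eqref{eq:spread}, $X$ is tame with probability $1-O(k/n+k^3/n^2)$. For tame $X$, form a closed walk $Y$ of the same color by replacing each $X_j$ with $j\in S$ by an independent uniform element of $\Gamma_j(X)$. The probability that $Y$ repeats a vertex is at most $\EE\sum_{j\in S}k/|\Gamma_j|$, which is $O(k^3/n^2)$ by \eqref{eq:q2}. Let $\mathcal A$ be the event that $X$ is tame and $Y$ is a cycle.

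Given $Y=y$, we recover $X$ by naming $S$ and, for each $j\in S$, the first position $i$ with $X_i=X_j$. Here $y_i\in\Gamma_j(y)=\Gamma_j(X)$. Therefore
\begin{equation}\label{eq:density}
\Pr(\mathcal A,\,Y=y)\le\frac1W\prod_j\Bigl(1+\sum_{i<j}q_{ij}(y)\Bigr)\le\frac{e^{\Lambda(y)}}W .
\end{equation}

We next compare $\Lambda(Y)$ with $\Lambda(X)$. We have $q_{ij}(Y)=q_{ij}(X)$ unless the set $I=S\cap\{i,j-1,j+1\}$ is nonempty. Fix a possible nonempty $I$ and an element $t\in I$. Let $X^I$ be obtained from $X$ by resampling only the positions in $I$. For this $I$ to occur in a tame walk, we need $X_t=X_{t'}$ for some $t'\notin I$ not adjacent to $t$. Given the color and the coordinates outside $I$, the walks $X$ and $X^I$ are independent and have the same law. Hence
\[
\EE\bigl[1_{X_t=X_{t'}}\,q_{ij}(X^I)\bigr]=\EE[q_{t't}(X)q_{ij}(X)]=O(n^{-2})
\]
by \eqref{eq:q2} and Cauchy--Schwarz. Summing over $i,j,I,t'$ gives $\EE[\Lambda(Y)1_{\mathcal A}]\le K/W+O(k^3/n^2)$. Now \eqref{eq:density} and Jensen's inequality yield
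\[
\frac NW\ge\EE\bigl[e^{-\Lambda(Y)}1_{\mathcal A}\bigr]
\ge\Pr(\mathcal A)\exp\left(-\frac{K/W+O(k^3/n^2)}{\Pr(\mathcal A)}\right).
\]
The lemma follows because $K/W=O(\tau)$ and $(1+\tau)(k/n+k^3/n^2)\to0$.
\end{proof}

\subsection{Defects of a partition}
Consider a partition $V(K_n)=A\cup B$ with $\delta=|A|-|B|\ge0$, and let $x$ be $1$ on $A$ and $-1$ on $B$. Let $E$ be the set of red cross-edges and $F$ the set of blue edges inside the parts. The edges of $D=E\cup F$ are the \emph{defects}. Write $e_v$ and $f_v$ for the degrees of $v$ in $E$ and $F$, and put $d_v=e_v-f_v$ and $h=2|D|/n^2$. The entry $nU_{uv}$ equals $x_ux_v$ except on defects, where its sign is reversed. Consequently
\begin{equation}\label{eq:g1}
ng_1=\delta x+2d,\qquad n^2\mu_1=\delta^2+4|E|-4|F| .
\end{equation}
A partition is \emph{optimal} if it minimizes $|D|$. In that case $e_v+f_v\le\nu$ for all $v$, since otherwise $v$ could be moved.

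\begin{lemma}\label{lem:eigen}
Let $\theta$ be the largest eigenvalue of $U$. An optimal partition satisfies $h\le2(1-\theta)$. If also $kh\to0$, then $\delta=O(n\sqrt Q/k+nh)$.
\end{lemma}
\begin{proof}
Let $\xi$ be a unit eigenvector for $\theta$, and let $x'$ be its vector of signs. The mean of $(nU_{uv}-\xi_u\xi_v)^2$ is $2-2\theta$, and this quantity is at least $1$ on each defect of $x'$. So $x'$ has defect density $h'$ with $h\le h'\le2-2\theta$.

Also $\theta\ge\langle x,Ux\rangle=1-2h$, so $h'\le4h$. If $kh\to0$, it follows that $x$ differs from $x'$ or $-x'$ at $O(hn)$ vertices. Since $|\xi_v|\le1/\theta$ and $\|\xi\|=1$, the mean of $|\xi_v-x'_v|$ is $O(h)$. Thus $\delta/n\le|\langle\xi,\one\rangle|+O(h)$. Finally, $\mu_{2j}\ge\theta^{2j}\langle\xi,\one\rangle^2$ gives $k^2\langle\xi,\one\rangle^2=O(Q)$.
\end{proof}

\begin{lemma}\label{lem:K}
Suppose that $Q\to0$. Then
\begin{equation}\label{eq:K1}
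\frac K{2\nu^k}=\frac kn\sum_s(1+\tr U^s)+O(\tau\sqrt Q).
\end{equation}
Moreover, for every partition,
\begin{equation}\label{eq:K2}
\frac K{2\nu^k}=\frac kn\sum_s(1+\tr U^s+s\mu_1)+O\bigl(\tau Q+\tau\sqrt{khQ}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $1\le j<k$, put $u_j(v)=n(U^j)_{vv}$ and $a_j^\pm(v)=n((P\pm U)^j)_{vv}$. The number $u_j(v)$ is an average of products of signs along closed walks, so $|u_j|\le1$. Splitting each word at its first and last $P$ gives
\[
a_j^\pm=(\pm1)^ju_j+\sum_{i+i'\le j-1}(\pm1)^{i+i'}g_i\,g_{i'}\,p^\pm_{j-2-i-i'},
\]
where $p_l^\pm=\langle\one,(P\pm U)^l\one\rangle$ and $p^\pm_{-1}=1$. A given list of $i$ maximal runs of $U$ occurs in at most $k^i/i!$ words of length $l\le k$. Hence $|p_l^\pm-(1\pm l\mu_1)|\le e^{\alpha+\beta}-1-\alpha=O(Q)$ for $0\le l\le k$.

Let $g=\sum_{i=1}^{2m}|g_i|$. The norms $\|g_i\|=\sqrt{\mu_{2i}}$ are nonincreasing, so $\sum_{i=1}^{2m}\|g_i\|\le2\sqrt Q$ by Cauchy--Schwarz. Also $|g_i(v)|\le\|g_{i-1}\|$. Thus $\|g\|=O(\sqrt Q)$, and $g=O(1)$ pointwise. It follows that, pointwise,
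\[
a_j^\pm=1+(\pm1)^ju_j+L_j^\pm+O(Q+g^2),\qquad
L_j^\pm=\pm(j-2)_+\mu_1+2\sum_{i=1}^{j-1}(\pm1)^ig_i ,
\]
with $\|L_j^\pm\|=O(\sqrt Q)$. By \eqref{eq:Kdef}, $K/(2\nu^k)=\frac kn\sum_s\frac12\sum_\pm\langle a_s^\pm,a_{k-s}^\pm\rangle$. As $s$ is even and $k-s$ is odd,
\[
\tfrac12\sum_\pm\langle a_s^\pm,a_{k-s}^\pm\rangle
=1+\tr U^s+\tfrac12\sum_\pm\bigl(\langle\one+u_s,L_{k-s}^\pm\rangle+\langle\one\pm u_{k-s},L_s^\pm\rangle\bigr)+O(Q).
\]
This proves \eqref{eq:K1}.

The product of signs along a closed walk with no defect is $1$. So the mean of $1-u_j$ is at most $2jh$, and $\|\one-u_j\|^2\le4kh$. Replace $u_s$ and $u_{k-s}$ by $\one$ in the last sum, at a cost of $O(\sqrt{khQ})$. What remains is $\langle\one,L_{k-s}^++L_{k-s}^-+L_s^+\rangle=s\mu_1+O(Q)$, which proves \eqref{eq:K2}.
\end{proof}

\section{Colorings close to the split construction}

The required degree of closeness depends on $k$. Put $\rho=\min\{k^2,n\}$.

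\begin{definition}
The sequence is \emph{close to split} if, after a possible exchange of colors, there is a partition satisfying the applicable one of the following conditions.
\begin{itemize}
\item[\rm(C1)] For constant $k$: $|D|=o(n)$ and $\delta\le1$.
\item[\rm(C2)] For short cycles with $k\to\infty$: $|D|=o(\rho n/k)$, $\delta=o(\rho/k)$, and $e_v+f_v\le\nu$ for all $v$.
\item[\rm(C3)] For long cycles: $|D|=o(kn)$ and $\delta=o(k)$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:near}
If the sequence is close to split and $N\le T$, then for large $n$ the vertex set can be partitioned into two cliques of the same color.
\end{prop}

\begin{proof}[Proof for short cycles]
We show that $F=\varnothing$. Put $\kappa=(\nu)_{k-3}$ and $\eps=k(\delta+1)/n=o(1)$. For a vertex or edge lying in one part, $c$ denotes the order of that part and $c'$ the order of the other. Any falling factorial of length $k-3$ starting at $c+O(1)$ or $c'+O(1)$ equals $(1+O(\eps))\kappa$. Under either (C1) or (C2),
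\begin{equation}\label{eq:small}
k|E|/n=o(\rho),\qquad \eps\max_v(e_v+f_v)=o(\rho).
\end{equation}
We count three disjoint families of labeled monochromatic cycles.

\emph{Cycles inside a part.} For a cycle inside a part, take $1$, subtract the number of its edges in $F$, and add the number of consecutive pairs of such edges. The result is $1$ if the cycle is monochromatic and is at most $0$ otherwise. So this family has size at least
\[
(|A|)_k+(|B|)_k-2k\sum_{uv\in F}(c-2)_{k-2}+k\sum_vf_v(f_v-1)(c-3)_{k-3}.
\]

\emph{Red cycles with exactly one vertex in one of the parts.} There are $k\sum_ve_v(e_v-1)(c'-2)_{k-3}$ cycles of this shape whose two cross-edges are red. Each of the other edges of such a cycle is disjoint from one of the two cross-edges. Hence the number that contain an edge of $F$ is $O(k^2|E||F|\kappa/n)=o(k\kappa\rho|F|)$.

\emph{Blue cycles with exactly one edge inside a part.} For $uv\in F$, there are $2k(c-2)_{m-1}(c')_m$ cycles consisting of $uv$ and cross-edges. By the union bound, the proportion containing an edge of $E$ is at most some $\pi_{uv}=(e_u+e_v)/c'+O(k|E|/n^2)$. Moreover, $\delta<m+1$ and
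\[
\frac{(c-2)_{m-1}(c')_m}{(c-2)_{k-2}}=\prod_{i=0}^{m-1}\frac{c'-i}{c-m-1-i}\ge1+\frac{m(m+1-\delta)}c .
\]
Thus the number of blue cycles of this family through $uv$ is at least
\[
2k(c-2)_{k-2}\left(1-\pi_{uv}+\frac{m(m+1-\delta)}{c}(1-\pi_{uv})_+\right).
\]

Add the three bounds. We have $\sum_{uv\in F}(e_u+e_v)=\sum_ve_vf_v$ and
\[
e_v(e_v-1)+f_v(f_v-1)-2e_vf_v=d_v(d_v-1)-2f_v .
\]
Let $\Sigma=\sum_vd_v(d_v-1)$, a sum of nonnegative integers. Replacing the falling factorials by $\kappa$ costs $O(\eps k\kappa)(\Sigma+\sum_vf_v(e_v+f_v))$. By \eqref{eq:small} and Lemma~\ref{lem:balance}, we obtain
\begin{equation}\label{eq:local}
\frac{N-T}{k\kappa}\ge(1-o(1))\Sigma+(2-o(1))m(m+1-\delta)\sum_{uv\in F}(1-\pi_{uv})_+-4|F|-o(\rho|F|).
\end{equation}
Under (C1), every $\pi_{uv}$ is $o(1)$ and $2m(m+1-\delta)\ge8$. So the right side is positive unless $F=\varnothing$.

Assume (C2), and let $F'$ consist of the edges $uv\in F$ with $e_u+e_v\le0.9\nu$. The right side of \eqref{eq:local} is at least $\Sigma/2+\Omega(\rho|F'|)-o(\rho|F|)$. An edge of $F\setminus F'$ either has an end with $e_v\ge0.8\nu$ or lies inside $Z=\{v:e_v\ge0.1\nu\}$. A vertex with $e_v\ge0.8\nu$ has $d_v\ge0.6\nu$, so there are $O(\Sigma/n)$ edges of the first kind. A vertex of $Z$ has $f_v\ge0.05\nu$ or $d_v\ge0.05\nu$, so $|Z|=O(|F|/n+\Sigma/n^2)$. Also $|Z|=O(|E|/n)=o(n)$. Therefore
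\[
|F\setminus F'|\le O(\Sigma/n)+|Z|^2=O(\Sigma/n)+o(|F|).
\]
Since $\rho\le n$, this gives $\rho|F|=O(\rho|F'|+\Sigma)$. Again the right side of \eqref{eq:local} is positive unless $F=\varnothing$.
\end{proof}

For long cycles we use the forbidden configurations of \cite{CFSW,HLYC}. Their completions must now be counted more accurately. We do so through the entropy of a random greedy embedding, a method used for trees in \cite{MV,Wilson}.

\begin{proof}[Proof for long cycles]
Let $A_0\subseteq A$ and $B_0\subseteq B$ consist of the vertices incident with at most $n/100$ defects. Both sets have order $\nu-o(k)$. We claim that neither of the following exists:
\begin{itemize}
\item[(i)] a blue path of length $3$ with both ends in $A_0$ or both in $B_0$, or a blue path of length $2$ or $4$ from $A_0$ to $B_0$;
\item[(ii)] two disjoint red paths of length $2$ from $A_0$ to $B_0$.
\end{itemize}
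In case (i), complete the path to a $k$-cycle by a blue path alternating between $A_0$ and $B_0$. In case (ii), use a red path in $A_0$ and a red path in $B_0$. In both cases we add $m+O(1)$ vertices from each set.

Choose the new vertices in order along the paths, each uniformly among the valid choices. For the $i$th vertex taken from a given set, the number of choices is at least $\nu-i-o(k)$ minus the defect degree of its predecessor. At the last step of a path we lose at most $n/100$ further choices. There are always at least $n/5$ choices, so each new vertex has expected defect degree at most $10|D|/n=o(k)$. The entropy of the completion is the expected sum of the logarithms of the numbers of choices. It is therefore at least
\[
2\log(\nu)_m-o(k^2/n)-O(\log n)=2\log(\nu)_m-o(\tau).
\]
Hence $N\ge(\nu)_m^2e^{-o(\tau)}$. On the other hand, $T\le2(\nu+1)(\nu)_{2m}$ and
\[
(\nu)_m^2/(\nu)_{2m}\ge(1+m/\nu)^m\ge e^{(1/4-o(1))\tau}.
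\]
Since $\tau\ge n^{0.1}$, this contradicts $N\le T$ and proves the claim.

By (i), no vertex has blue neighbors in both $A_0$ and $B_0$. By (ii), the set $S$ of vertices with at least four red neighbors in each of $A_0$ and $B_0$ has at most one element. So the vertices outside $S$ split into sets $A_1$ and $B_1$, where a vertex of $A_1$ has at most three red neighbors in $B_0$, and a vertex of $B_1$ has at most three in $A_0$. A blue edge inside $A_1$ or $B_1$ would extend to a path of length $3$ as in (i). Thus $A_1$ and $B_1$ are red cliques. If a vertex of $S$ had blue neighbors in both, we would obtain a path of length $4$ as in (i). So it can be added to one of the cliques.
\end{proof}

\section{Colorings far from the split construction}

This section proves that all other colorings have too many monochromatic cycles.

\begin{prop}\label{prop:far}
If $N\le T$ throughout the sequence, then some subsequence is close to split.
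\end{prop}

We assume $N\le T$ for the rest of the section.

\subsection{Short cycles}
We may assume that either $\tau\to0$ or $\tau$ is bounded away from zero.

\begin{lemma}\label{lem:first}
For short cycles, after a possible exchange of colors, $Q\to0$, and an optimal partition satisfies $kh\to0$ and $\delta=o(n/k)$.
\end{lemma}
\begin{proof}
We first show that $W\le(2+o(1))\nu^k$, which gives $Q\to0$ by Lemma~\ref{lem:W}. If $\tau\to0$, this follows from $T\ge N\ge(1-O(\tau))W$.

Suppose that $\tau$ is bounded away from zero. Lemma~\ref{lem:repair} gives $W\le\nu^ke^{O(\tau)}$, so $\lambda\le\nu(1+O(\tau/k))$. Since $\lambda^2\ge\frac12\sum_\pm\|G_\pm\one\|^2=\nu^2(1+\mu_2)$, we have $\mu_2=O(\tau/k)$.

Let $G$ be $G_+$ or $G_-$, with eigenvalues $\theta_i$ and eigenvectors $\xi_i$ that are orthonormal in the standard inner product. Call $\theta_i$ \emph{large} if $|\theta_i|\ge(1-k^{-1/2})\nu$. As $\sum_i\theta_i^2=(2+o(1))\nu^2$, at most two eigenvalues are large. If any is large, then so is the Perron eigenvalue $\theta_1$. Put $\gamma_j(v)=\sum_{\text{large}}\theta_i^j\xi_i(v)^2$. From $\sum_i\theta_i^2\xi_i(v)^2=\nu(1\pm g_1(v))$ we get
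\[
\gamma_0(v)\le\frac{1+|g_1(v)|+O(k^{-1/2})}\nu,\qquad
(G^j)_{vv}=\gamma_j(v)+O\bigl(e^{-j/\sqrt k}\lambda^j/n\bigr)\quad(j\ge1).
\]
The difference $\gamma_0\gamma_k-\gamma_s\gamma_{k-s}$ vanishes unless two eigenvalues $\theta_1,\theta_2$ are large. In that case it equals
\[
\xi_1^2\xi_2^2(\theta_1^s-\theta_2^s)(\theta_1^{k-s}-\theta_2^{k-s})\ge0 .
\]
Substitute into \eqref{eq:Kdef}, and use $(G^k)_{vv}=O(W/n)$. This gives
\[
K\le km\sum_\pm\sum_v\gamma_0(v)(G_\pm^k)_{vv}+O(k^{3/2}\lambda^k/n)
\le\tau W\bigl(1+O(k^{-1/2}+\sqrt{\mu_2})\bigr).
\]
Since $k\le n^{0.55}$, we have $\tau^{3/2}k^{-1/2}\to0$, and so $K/W\le\tau+o(1)$. Lemma~\ref{lem:repair} and \eqref{eq:T} now give $W\le(2+o(1))\nu^k$.

Thus $Q\to0$ in both cases. Compare \eqref{eq:T} with $N\ge W-K$ if $\tau\to0$, and with Lemma~\ref{lem:repair} otherwise. Using $W\ge2\nu^k$, we find that $K/(2\nu^k)\ge2km/n-o(\tau)$. By \eqref{eq:K1}, $\sum_s(1-\tr U^s)=o(k)$. Now $\tr U^s\le\|U\|^{s-2}$, and at least $m/3$ values of $s$ have $s-2\ge m$. Hence $\|U\|=1-o(1/k)$.

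Exchanging the colors replaces $U$ by $2I/n-U$, and the proof that $Q\to0$ applies to either choice of colors. So we may assume that the largest eigenvalue of $U$ is $1-o(1/k)$. Lemma~\ref{lem:eigen} completes the proof.
\end{proof}

If $\tau$ is bounded away from zero, then $n=O(\rho)$ and Lemma~\ref{lem:first} already gives (C2). The remaining case needs one more order of accuracy.

\begin{lemma}\label{lem:second}
If $\tau\to0$, then the partition of Lemma~\ref{lem:first} satisfies \textup{(C1)} or \textup{(C2)}.
\end{lemma}
\begin{proof}
Let $\zeta(X)$ be the number of coincidences of a walk $X$. Then $N=W-K+\sum_X(\zeta(X)-1)_+$, summed over monochromatic closed walks. For all closed $k$-walks on a set of $c=\nu+o(n/k)$ vertices, the corresponding sum is
\[
(c)_k-c^k+\binom k2c^{k-1}=\nu^{k-2}\sum_{0\le i<j<k}ij+o(\tau^2\nu^k).
\]
A walk inside $A$ or $B$ is red unless it uses an edge of $F$. Since $(\zeta-1)_+\le\binom\zeta2$, the walks that do so contribute $O(k^5|F|\nu^{k-4})=o(\tau^2\nu^k)$. Use the displayed estimate both for the orders of $A,B$ and for $\lceil\nu\rceil,\lfloor\nu\rfloor$. With $\delta_0=\lceil\nu\rceil-\lfloor\nu\rfloor$, the inequality $N\le T$ becomes
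\[
\frac{W-K}{2\nu^k}\le1-\frac{2km}n+\frac{km\delta_0^2}{n^2}+o(\tau^2).
\]
By Lemma~\ref{lem:W} and \eqref{eq:K2}, whose error term is $o(Q+\tau^2)$,
\begin{equation}\label{eq:second}
(1-o(1))Q+\frac kn\sum_s(1-\tr U^s-s\mu_1)\le\frac{km\delta_0^2}{n^2}+o(\tau^2).
\end{equation}

We now estimate the traces. Expanding the product of signs along a closed $4$-walk according to its defects gives
\[
\tr U^4=1-8h+16n^{-3}\sum_v(e_v+f_v)^2+O(h^2).
\]
For even $s\ge4$ we have $\tr U^s\le(\tr U^4)^{s/4}$. So \eqref{eq:g1} and $kh\to0$ imply
\begin{equation}\label{eq:trace}
1-\tr U^s-s\mu_1\ge\frac s{n^2}\Bigl(8|F|-\frac4n\sum_v(e_v+f_v)^2-\delta^2-o(|D|)\Bigr).
\end{equation}
Put $\varphi=|F|/\nu$, $\varphi_*=\min\{\varphi,1/2\}$ and $y_v=\min\{e_v,f_v\}$. Optimality of the partition gives $y_v\le\nu\varphi_*$. Hence
\[
\sum_vy_v^2\le\sum_{uv\in F}(y_u+y_v)\le\nu\varphi_*|F|+\sum_{uv\in F}\min\{f_u,f_v\}=\nu|F|(\varphi_*+o(1)).
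\]
Here the last sum is $O(|F|^{3/2})$, because at most $2\sqrt{|F|}$ vertices have $f_v>\sqrt{|F|}$. As $e_v+f_v=2y_v+|d_v|$, for $\eps\to0$ we obtain
\[
\frac4n\sum_v(e_v+f_v)^2\le8|F|(\varphi_*+o(1))+O(\|d\|^2/\eps).
\]
By \eqref{eq:ab}, \eqref{eq:g1} and Lemma~\ref{lem:eigen},
\begin{equation}\label{eq:control}
\|d\|^2\le\frac{n^2Q}k+\delta^2,\qquad
\delta=O\Bigl(\frac{n\sqrt Q}k+nh\Bigr),\qquad
|D|\le2|F|+O\Bigl(\frac{n^2\sqrt Q}k\Bigr).
\end{equation}
Let $\eps\to0$ slowly enough that $(\tau+h)/\eps\to0$. By \eqref{eq:control}, the terms $\|d\|^2/\eps$, $\delta^2$ and $o(|D|)$ in \eqref{eq:trace} then contribute $o(Q+\tau^2+k^3|F|/n^3)$ to \eqref{eq:second}. Put $c_m=4+6+\dots+2m=m^2+m-2$. The term $s=2$ of the sum in \eqref{eq:second} is $-2\mu_1$. Multiplying \eqref{eq:second} by $n^2/k$ therefore gives
\begin{equation}\label{eq:master}
(1-o(1))\frac{n^2Q}k-2n\mu_1+(4-o(1))c_m\varphi(1-\varphi_*)\le m\delta_0^2+o(k^3).
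\end{equation}
By \eqref{eq:ab}, $2n|\mu_1|\le n^2Q/(2k)+O(1)$. If $k\to\infty$, it follows that $Q=o(\tau^2)$ and $\varphi=o(k)$. Then \eqref{eq:control} gives $|D|=o(kn)$ and $\delta=o(k)$, which is (C2).

Suppose that $k$ is constant. The same reasoning gives $Q=O(n^{-2})$, $|D|=O(n)$, and $\delta,\|d\|=O(1)$. Put $p=\langle d,\one\rangle=2(|E|-|F|)/n$ and $q=\langle d,x\rangle$. Cross-edges cancel in $q$, so $|q|\le\varphi$. By \eqref{eq:g1},
\[
n\mu_1=2p+o(1),\qquad n^2\mu_2=\delta^2+4\delta q+4\|d\|^2 .
\]
Since $\|Ux-x\|=O(\sqrt h)$, for $2\le j\le m$ we have $n\sqrt{\mu_{2j}}\ge|\langle U^{j-1}x,ng_1\rangle|=|\delta+2q|-o(1)$. Thus \eqref{eq:master} implies
\begin{equation}\label{eq:fixed}
\delta^2+4\delta q+4(\|d\|^2-p)+(m-1)\bigl((\delta+2q)^2+4p^2\bigr)+4c_m\varphi(1-\varphi_*)\le m\delta_0^2+o(1).
\end{equation}
The vectors $\one$ and $x$ are asymptotically orthogonal, so $\|d\|^2\ge p^2+q^2-o(1)$. If $\varphi\ge1/4$, then $\varphi(1-\varphi_*)\ge3/16$, and the left side of \eqref{eq:fixed} is at least
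\[
m(\delta+2q)^2+4mp^2-4p+\tfrac34c_m-o(1)\ge\tfrac34c_m-\tfrac1m-o(1).
\]
This is impossible, since $\frac34c_m-\frac1m>m$ for $m\ge2$. So $\varphi<1/4$.

The $d_v$ are integers, so $\|d\|^2\ge p$. Hence \eqref{eq:fixed} gives
\[
m\delta^2-4m\delta\varphi+3c_m\varphi+4(m-1)p^2\le m\delta_0^2+o(1).
\]
If $\delta\ge2$, the left side is at least $m\delta(\delta-1)\ge2m$, a contradiction. Therefore $\delta=\delta_0\le1$. As $3c_m-4m\ge4$, we conclude that $\varphi\to0$ and $p\to0$. This means that $|D|=o(n)$, which is (C1).
\end{proof}

\subsection{Long cycles and regular pairs}
From now on the cycles are long, and we assume that $2k/n\to t\in[0,1]$. We use Szemer\'edi's regularity lemma~\cite{Sz} and the following two results.

\begin{lemma}[{\cite[Proposition 2, with $\ell=0$]{HLYC}}]\label{lem:threshold}
For every $\eps>0$ there is $g>0$ such that the following holds for all large odd $k$. If a coloring of $K_{2k-1}$ has fewer than $e^{gk}(k-1)!/2$ monochromatic copies of $C_k$, then it has a partition into two parts of order at least $(1/2-\eps)(2k-1)$ such that one color has density at least $1-\eps$ inside each part and the other has density at least $1-\eps$ between them.
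\end{lemma}

\begin{lemma}[{\cite[Lemma 13]{HLYC}}]\label{lem:lift}
For all $\sigma,\eta>0$ there is $\eps>0$ such that the following holds when $k$ and the disjoint vertex sets $V_1,\dots,V_p$ of a graph are sufficiently large. Let $(i_1,\dots,i_k)$ be a cyclic word in which each $i$ occurs $b_i\le(1-\sigma)|V_i|$ times. Suppose that each pair $(V_{i_j},V_{i_{j+1}})$ is $\eps$-regular with density $w_{i_ji_{j+1}}\ge\eta$. Then at least
\[
e^{-\eta k}\prod_jw_{i_ji_{j+1}}\prod_i(|V_i|)_{b_i}
\]
labeled $k$-cycles have their $j$th vertex in $V_{i_j}$ for every $j$.
\end{lemma}

\begin{lemma}\label{lem:rough}
We have $\mu_2\to0$. If $t>0$, then after a possible exchange of colors there is a partition with $h\to0$ and $\delta=o(n)$.
\end{lemma}
\begin{proof}
By \eqref{eq:g1}, a partition with $h$ and $\delta/n$ small forces $\mu_2$ to be small. If $t=1$, then $T=e^{o(k)}k!$, and we apply Lemma~\ref{lem:threshold} to any $2k-1$ vertices.

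Let $t<1$, put $\sigma=(1-t)/2$, and fix a small $\eta>0$. Constants in $O(\eta)$ and $O(\sqrt\eta)$ depend only on $t$. Take $\eps\le\eta$ as in Lemma~\ref{lem:lift}, and an equitable $\eps$-regular partition $V_1,\dots,V_p$ with $1/\eta\le p=O_\eta(1)$. For each color, let $w_{ij}$ be its density between $V_i$ and $V_j$ if this pair is regular and the density is at least $\eta$. Put $w_{ij}=0$ otherwise. This discards $O(\eta n^2)$ edges.

Keep the color of larger total weight, and put $d_i=\frac2p\sum_jw_{ij}$. The mean of the $d_i$ is at least $1-O(\eta)$. Choose a component $J$ of the support of $w$ on which the mean $\bar d$ of the $d_i$ is largest, and put $c=2|J|/p$. Then $1-O(\eta)\le\bar d\le c\le2$. If $J$ is bipartite, then $\bar d\le c/2$. In that case its two sides yield a partition with $h,\delta/n=O(\sqrt\eta)$, after a possible exchange of colors.

Suppose that $J$ is not bipartite. Run the stationary random walk $i_1,\dots,i_k$ on $J$, with transition probabilities $2w_{ij}/(pd_i)$ and stationary law $\pi_i=d_i/(|J|\bar d)$. This chain is irreducible and aperiodic. It has boundedly many states, and its positive transition probabilities are bounded below. So with probability bounded away from zero, $w_{i_ki_1}>0$ and each $i$ is visited $b_i=(\pi_i+o(1))k$ times. For such a word,
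\[
b_i/|V_i|=tz_i+o(1),\qquad\text{where } z_i=\frac{d_i}{c\bar d}\le\frac1{\bar d}\le1+O(\eta).
\]
Thus Lemma~\ref{lem:lift} applies. The product of the weights along the word is at least a constant times its probability times $\prod_i(pd_i/2)^{b_i}$. Let
\[
\psi(y)=-\frac1y\int_0^y\log(1-z)\,dz=\sum_{j\ge1}\frac{y^j}{j(j+1)},\qquad\psi(0)=0 .
\]
Summing over words and estimating the falling factorials, we obtain
\[
\frac{\log N}k\ge\log\nu+\sum_i\pi_i\bigl(\log d_i-\psi(tz_i)\bigr)-\eta-o(1),
\qquad\frac{\log T}k=\log\nu-\psi(t)+o(1).
\]
By convexity, $\psi(tz_i)\le z_i\psi(t)+O(\eta)$. So $N\le T$ implies
\begin{equation}\label{eq:entropy}
\log\bar d+\sum_i\pi_i\log\frac{d_i}{\bar d}+\psi(t)\Bigl(1-\sum_i\pi_iz_i\Bigr)\le O(\eta).
\end{equation}
The middle term is the relative entropy of $\pi$ with respect to the uniform law on $J$, so it is nonnegative. The other two terms are at least $-O(\eta)$. Hence all three are $O(\eta)$. By Pinsker's inequality, the mean of $|d_i-1|$ over $J$ is $O(\sqrt\eta)$, and therefore $\sum_i\pi_iz_i=1/c+O(\sqrt\eta)$.

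Outside $J$ we have $d_i\le2-c$. Thus $c\bar d+(2-c)^2\ge2-O(\eta)$, which gives $(2-c)(c-1)\le O(\eta)$. If $c=1+O(\eta)$, then $J$ and its complement yield a partition with $h,\delta/n=O(\eta)$. Otherwise $c=2-O(\eta)$. For small $\eta$, \eqref{eq:entropy} then forces $t=0$. By regularity, the degree of a vertex of $V_i$ differs from $\nu d_i$ by $O(\eta n)$ on average over all vertices, so $\mu_2=O(\sqrt\eta)$. Letting $\eta\to0$ proves the lemma.
\end{proof}

For $t>0$, Lemma~\ref{lem:rough} gives (C3). It remains to treat $t=0$.

\subsection{Long cycles of sublinear length}
Here $k=o(n)$, $\tau\ge n^{0.1}$, and $T=\nu^ke^{-\tau+o(\tau)}$. By Lemma~\ref{lem:rough}, all but $o(n)$ vertices have degree $(1+o(1))\nu$ in both colors. Put $r=\lceil\tau/\log^2n\rceil$, so that $r=o(k)$ and $r\log n=o(\tau)$.

Call a loopless monochromatic graph $G$ \emph{linked} if there are a constant $\ell$, a set $Z$ of $O(r)$ vertices, and a set $V^*$ of all but $o(n)$ of its vertices with the following property. Any $r$ disjoint oriented paths in $G-Z$, with ends in $V^*$ and at most $k$ vertices in total, can be joined in any given order into a cycle of $G$, using exactly $\ell$ new vertices between consecutive paths.

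\begin{lemma}\label{lem:blocks}
Let $G$ be linked, with $n'$ vertices and average degree $\bar d$. Suppose that all but $o(n)$ of its vertices have degree $(1+o(1))\nu$ in $G$.
\begin{itemize}
\item[\rm(a)] If $n'=n-o(n)$, then $\bar d\le\nu-k/5$.
\item[\rm(b)] If $n'=\nu+o(n)$, then $\bar d\le\nu+o(k)$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $\bar d=(1+o(1))\nu$. Both assertions follow from $N\le T$ once we show that
\begin{equation}\label{eq:blocks}
N\ge\bar d^{\,k}\exp\bigl(-k^2/(2n')-o(\tau)\bigr).
\end{equation}
Call a vertex \emph{good} if it lies in $V^*$ and has degree at most $(1+\eps)\nu$. Choose $\eps\to0$ so slowly that all but $\eps^2n$ vertices are good. Write $k-\ell r=L_1+\dots+L_r$ with the terms as equal as possible. Then $L_i^2=O(n\log^4n/\tau)=o(n)$. We choose $r$ disjoint paths in $G-Z$ in succession. The $i$th is to have $L_i$ vertices, good ends, and at most $\eps L_i$ vertices that are not good.

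Suppose that $j_i=L_1+\dots+L_{i-1}$ vertices have been used. Delete them and $Z$ to obtain $G'$. The degrees of the deleted vertices sum to at most $j_i\nu+o(kn)$. So the spectral radius $\theta$ of $G'$, which is at least its average degree, satisfies
\[
\theta\ge\frac{n'\bar d-2j_i\nu-o(kn)}{n'-j_i}=\bar d-\frac{j_i\nu}{n'}-o(k)\ge\frac n3 .
\]
A nonnegative Perron vector of Euclidean length one has entries at most $\sqrt n/\theta$, and hence has sum at least $\theta/\sqrt n$. Therefore $G'$ has at least $\theta^{L_i+1}/n\ge\theta^{L_i}/3$ walks with $L_i$ vertices. As in \eqref{eq:spread}, a uniformly random such walk takes given values at one or two given positions with probability $O(1/n)$ or $O(1/n^2)$, respectively. By Markov's inequality, it is a path of the required kind with probability $1-O(L_i^2/n+\eps)$. So there are at least $\theta^{L_i}/4$ choices.

Since $\sum_iL_ij_i\le k^2/2$, the logarithm of the number of sequences of paths is at least
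\[
(k-\ell r)\log\bar d-k^2/(2n')-o(\tau).
\]
Each sequence extends to a labeled $k$-cycle in which the paths occupy fixed positions. Distinct sequences thus give distinct cycles, and \eqref{eq:blocks} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
By the preceding subsections, only long cycles with $k=o(n)$ remain.

Suppose first that $\|U\|\le1-c$ for a constant $c>0$. Let $G$ be the color with more edges, and let $V^*$ be its set of vertices of degree at least $n/4$. As $\|UP\|=\sqrt{\mu_2}\to0$, for a large constant $\ell$ we have $\|(P\pm U)^{\ell-1}-P\|<1/32$. So there are $\Omega(n^\ell)$ walks with $\ell$ vertices between the neighborhoods of any two vertices of $V^*$. Only $o(n^\ell)$ of them repeat a vertex or meet a given set of $o(n)$ vertices. Hence $G$ is linked. Its average degree is at least $\nu-1/2$, contrary to Lemma~\ref{lem:blocks}(a).

We may therefore assume that $\|U\|\to1$. After a possible exchange of colors, Lemma~\ref{lem:eigen} and \eqref{eq:g1} give a partition with $h\to0$ and $\delta=o(n)$. All but $o(n)$ vertices are incident with $o(n)$ defects. Call these vertices \emph{typical}.

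From each color graph, repeatedly delete vertices of degree below $n/5$, and call the resulting graphs $R^*$ (red) and $B^*$ (blue). No typical vertex is deleted, and the average degree does not decrease. In either graph, every vertex has at least $n/11$ typical neighbors in one of the two parts. In the linking arguments below, $V^*$ is the set of typical vertices and $\ell=8$.

In $R^*$, move each nontypical vertex to a part in which it has at least $n/11$ typical neighbors. The graph induced on each part is linked, since connecting paths can be chosen greedily among typical vertices. By Lemma~\ref{lem:blocks}(b), both have average degree at most $\nu+o(k)$. Suppose that $R^*$ has a matching of $r$ cross-edges. Let $Z$ be its vertex set, and route each connection between the parts through a new edge of the matching. This shows that $R^*$ is linked, so its average degree is below $\nu$ by Lemma~\ref{lem:blocks}(a). If there is no such matching, then $R^*$ has at most $2rn=o(kn)$ cross-edges. In either case the red average degree is at most $\nu+o(k)$. Consequently, $B^*$ has average degree at least $\nu-o(k)$.

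In $B^*$, place each nontypical vertex so that it has at least $n/11$ typical neighbors in the opposite part. Suppose that there is a blue matching of $r$ edges inside the parts, and let $Z$ be its vertex set. We can join two typical vertices greedily by an alternating path, inserting a new edge of the matching when the parity requires it. So $B^*$ is linked, contrary to Lemma~\ref{lem:blocks}(a). Hence $B^*$ has at most $2rn$ edges inside the parts. If it has $n'$ vertices, and $e'$ cross-pairs among them are red, then
\[
n'(\nu-o(k))\le\frac{n'^2}2-2e'+4rn .
\]
It follows that $n-n'=o(k)$ and $e'=o(kn)$. Adding the deleted vertices to the parts arbitrarily gives a partition with $|D|=o(kn)$ and $\delta=o(n)$.

Let $A$ be the larger part. The red graph on $A$ has average degree $|A|-o(k)$, so it is almost complete and hence linked. Lemma~\ref{lem:blocks}(b) gives $|A|\le\nu+o(k)$. Thus $\delta=o(k)$, and (C3) holds.
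\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The two colorings in the statement have $N=T$. If no constant $n_0$ works, then there is a sequence of colorings with $n\to\infty$ and $N\le T$, none of which is equivalent to either of them. By Propositions~\ref{prop:far} and~\ref{prop:near}, some member of the sequence has a partition into two cliques $A$ and $B$ of one color, say red. These contain $(|A|)_k+(|B|)_k$ labeled $k$-cycles. By Lemma~\ref{lem:balance}, their orders are $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, and there is no other monochromatic $k$-cycle. In particular, both orders are at least $k-1$.

We finish as in \cite{HLYC}. Suppose that two cross-edges are red. By symmetry, we may assume that their ends in $B$ are distinct. If their ends in $A$ coincide, join the ends in $B$ by a path on $k-1$ vertices of $B$. Otherwise, use a path on $k-2$ vertices of $B$ and the edge between the ends in $A$. Either way we obtain a red $k$-cycle meeting both cliques, which is impossible. So at most one cross-edge is red, and the coloring is equivalent to $\chi_0(\lceil n/2\rceil,\lfloor n/2\rfloor)$ or $\chi_1(\lceil n/2\rceil,\lfloor n/2\rfloor)$. This contradiction proves the theorem.
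\end{proof}

\end{document}
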